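# A short proof, and the sharp form, of Tintarev's Trudinger–Moser inequality with a remainder term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tintarev stated that, for a class of radial potentials $V$ on the unit disc, the Trudinger–Moser inequality holds under the constraint $\int|\nabla u|^2-\int Vu^2\le1$ exactly when this quadratic form is weakly coercive. We give an elementary argument that uses no differential equation: make the logarithmic profile of $u$ concave, truncate it once, and shift it. This decides the inequality for every potential in the class, with no growth assumption at the origin. The inequality holds if and only if the form is weakly coercive and $\int V\log^2|x|\,dx<\infty$. Consequently Tintarev's statement, which involves a parameter $\alpha>0$, is true for $\alpha>1$ and false for $0<\alpha\le1$. For all $\alpha>0$ it is true with any positive exponent below $4\pi$.

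## 1. Introduction

Let $B\subset\mathbb R^2$ be the open unit disc. Let $\mathcal V$ be the class of continuous functions $V\ge0$ on $(0,1)$ for which $(1-r^2)^2V(r)$ is nonincreasing. Put

$$
Q_V(u)=\int_B|\nabla u|^2dx-\int_BV(|x|)u^2dx,\qquad
S_V=\sup_{u\in H^1_0(B),\ Q_V(u)\le1}\int_Be^{4\pi u^2}dx .
$$

The form $Q_V$ is *weakly coercive* if there are $\delta>0$ and a nonempty open set $U\Subset B$ such that

$$
Q_V(u)\ge\delta\Big(\int_Uu\,dx\Big)^2\qquad\text{for all }u\in C_0^\infty(B).\tag{1}
$$

By density and Fatou's lemma, (1) then holds on $H_0^1(B)$.

### Previous results

Moser [8] proved that $S_0<\infty$. The case of a constant potential below the first Dirichlet eigenvalue goes back to Adimurthi and Druet [2]. The case $V=(1-r^2)^{-2}$ is due to Wang and Ye [12]. Both proofs use blow-up analysis.

The main theorem of Tintarev [11, Theorem 2.4] is the following assertion.

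> **(T$_\alpha$)** Let $V\in\mathcal V$ satisfy
> $$\lim_{r\to0}r^2\big(\log\tfrac1r\big)^{2+\alpha}V(r)=0.\tag{2}$$
> Then $S_V<\infty$ if and only if $Q_V$ is weakly coercive.

It is stated there for every $\alpha>0$. All references to [11] are to the arXiv version, where $\log\frac1r$ in (2) is misprinted as $\log\frac12$. The counterexample below applies to either reading.

Tintarev's argument uses the ground state alternative, a positive solution of $-\Delta\varphi=V\varphi$, regularity theory for Kato class potentials, the ground state transform, and a change of radius built from $\varphi$.

The Wang–Ye inequality was later reproved by Lu and Q. Yang [4], using potential representations and Adams' lemma, and by Y. Yang [13], using energy estimates. Luo and Fang [6] treated radial perturbations of it by blow-up analysis. The simplest proof of it known to me is Nguyen's [9], who notes that his method applies to other suitable potentials. He takes the Green function of $-\Delta-V$, establishes its expansion at the pole, and transplants $u$ along it. A Hardy-type inequality then reduces the problem to Moser's theorem.

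### What is new

**Theorem 1.** *Let $V\in\mathcal V$. Then $S_V<\infty$ if and only if $Q_V$ is weakly coercive and*

$$
I_V:=\int_BV(|x|)\log^2|x|\,dx<\infty .
$$

Assertion (T$_\alpha$) cannot be proved for all $\alpha>0$, because part of that range is false. Theorem 1 proves its conclusion for every potential for which the conclusion is true.

**Corollary 2.**

(a) *(T$_\alpha$) is true for every $\alpha>1$.*

(b) *(T$_\alpha$) is false for every $0<\alpha\le1$.*

(c) *For every $\alpha>0$, (T$_\alpha$) is true if $4\pi$ is replaced by any $\beta\in(0,4\pi)$ in the definition of $S_V$.*

The proof of Theorem 1 shares two classical inputs with [9] and [11]: symmetrization, and Moser's lemma for $V=0$. The latter is reproved in a few lines in the Appendix. The rest of those arguments is replaced by one observation: the profile of $u$ may be assumed concave, and then its value at a single point controls the whole tail of the potential term. No positive solution, Green function, regularity theory, asymptotic expansion or compactness argument is needed.

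Section 3 contains the whole proof of Theorem 1, and Section 4 proves Corollary 2. Section 5 applies the same idea to the $L^p$ remainder of [11].

Two of the devices are borrowed. Cutting at a fixed radius is used by Ruf [10], and by Wang and Ye [12, §3] for their subcritical inequality. Rearranging a derivative is a standard technique; see for example [7].

## 2. Classical tools

**Symmetrization.** Let $d\mu=(1-|x|^2)^{-2}dx$. For $u\in H_0^1(B)$, let $u^\#$ be the radially nonincreasing function that is $\mu$-equimeasurable with $|u|$. The Pólya–Szegő and Hardy–Littlewood inequalities on the hyperbolic plane [3] state that $u^\#\in H_0^1(B)$ and

$$
\|\nabla u^\#\|_2\le\|\nabla u\|_2,\qquad
\int_Bg\,F(|u|)\,d\mu\le\int_Bg\,F(u^\#)\,d\mu .\tag{3}
$$

Here $g\ge0$ is radially nonincreasing, and $F\ge0$ is continuous and nondecreasing.

**Moser's variables.** Let $\mathcal H$ be the space of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $w'\in L^2$. The substitution

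$$
|x|=e^{-t/2},\qquad w(t)=\sqrt{4\pi}\,u(x),\qquad q(t)=\tfrac14e^{-t}V(e^{-t/2})
$$

identifies the radial functions in $H^1_0(B)$ with $\mathcal H$. It gives $\|\nabla u\|_2^2=\int_0^\infty w'^2dt$ and

$$
Q_V(u)=E(w):=\int_0^\infty(w'^2-qw^2)\,dt,\qquad
\int_Be^{4\pi u^2}dx=\pi\int_0^\infty e^{w^2-t}dt,\qquad
I_V=\pi\int_0^\infty t^2q\,dt .
$$

**Moser's lemma** [8]. There is an absolute constant $M$ such that

$$
z\in\mathcal H,\quad\int_0^\infty z'^2dt\le1\quad\Longrightarrow\quad\int_0^\infty e^{z^2-t}dt\le M.\tag{4}
$$

We use it in the following shifted form.

**Lemma 3.** *Let $w\in\mathcal H$ be nondecreasing and let $T,L>0$. If*

$$
\frac{w(T)^2}{L}+\int_T^\infty w'^2dt\le1,
$$

*then $\int_0^\infty e^{w^2-t}dt\le Me^L$.*

*Proof.* Set $z(t)=t\,w(T)/L$ on $[0,L]$, and $z(L+t)=w(T+t)$ for $t\ge0$. Then $\int_0^\infty z'^2dt\le1$ and $0\le w(t)\le z(L+t)$. Apply (4). ∎

## 3. Proof of Theorem 1

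### Sufficiency

Assume (1) and $I_V<\infty$.

**Step 1: reduction to concave profiles.** Apply (3) with $g=(1-r^2)^2V$ and $F(s)=s^2$, and again with $g=(1-r^2)^2$ and $F(s)=e^{4\pi s^2}$. Passing from $u$ to $u^\#$ therefore does not increase $Q_V$ and does not decrease the exponential integral. So it suffices to bound $\int_0^\infty e^{w^2-t}dt$ for $w\in\mathcal H$ with $E(w)\le1$.

Let $|w'|^*$ be the nonincreasing rearrangement of $|w'|$ on $(0,\infty)$, and put

$$
\tilde w(t)=\int_0^t|w'|^*(s)\,ds.\tag{5}
$$

Then $\tilde w\ge|w|$ and $\int_0^\infty\tilde w'^2dt=\int_0^\infty w'^2dt$. Since $q\ge0$, we have $E(\tilde w)\le E(w)$. Hence we may assume that $w$ is nondecreasing and concave.

**Step 2: choice of constants.** Fix $t_0>0$ with $U\subset\{|x|\le e^{-t_0/2}\}$. If $f\in\mathcal H$ is nondecreasing, the corresponding radial function is at least $f(t_0)/\sqrt{4\pi}$ on $U$. So (1) gives

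$$
E(f)\ge c\,\Big(\frac{f(t_0)}{t_0}\Big)^2,\qquad c=\frac{\delta|U|^2t_0^2}{4\pi}.\tag{6}
$$

Since $I_V<\infty$, we can fix $T\ge t_0$ with $\int_T^\infty t^2q\,dt\le c/2$.

**Step 3: truncation.** Put $m=w(t_0)/t_0$. By concavity,

$$
w(t)\le mt\qquad\text{for }t\ge t_0.\tag{7}
$$

Apply (6) to $f(t)=w(\min\{t,T\})$. This gives $\int_0^T(w'^2-qw^2)\,dt\ge E(f)\ge cm^2$. Therefore

$$
1\ge E(w)\ge cm^2+\int_T^\infty w'^2dt-\int_T^\infty qw^2dt.\tag{8}
$$

By (7), the last integral is at most $cm^2/2$, and $m\ge w(T)/T$. Thus

$$
\frac{c}{2T^2}\,w(T)^2+\int_T^\infty w'^2dt\le1 .
$$

Lemma 3 yields $S_V\le\pi Me^{2T^2/c}$.

### Necessity

Assume $S_V<\infty$. Since $e^s\ge s$, the constraint $Q_V(u)\le1$ implies $4\pi\|u\|_2^2\le S_V$. In particular $Q_V(u)>0$ for $u\ne0$, since otherwise every multiple of $u$ would be admissible. By homogeneity, $Q_V(u)\ge4\pi\|u\|_2^2/S_V$. The Cauchy–Schwarz inequality now gives (1).

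Next take Moser's functions $w_n(t)=\min\{t,n\}$, and let $A_n=\int_0^\infty qw_n^2dt$. Then $E(w_n)=n-A_n>0$. Testing with $w_n/\sqrt{n-A_n}$ and using $n^2/(n-A_n)\ge n+A_n$, we get

$$
S_V\ge\pi\int_n^\infty e^{\,n+A_n-t}dt=\pi e^{A_n}.
$$

By monotone convergence $A_n\to I_V/\pi$. Hence $I_V\le\pi\log(S_V/\pi)<\infty$. ∎

The proof of necessity used only that $V$ is radial and nonnegative.

**Example.** For $V=(1-r^2)^{-2}$ we have $I_V<\infty$. For $u\in C_0^\infty(B)$, integration by parts gives

$$
Q_V(u)=\int_B\Big|\nabla u+\frac{xu}{1-|x|^2}\Big|^2dx+\int_B\frac{u^2}{1-|x|^2}\,dx\ge\|u\|_2^2 .
$$

So the argument above is also a complete proof of the Wang–Ye inequality.

## 4. Proof of Corollary 2

### (a) The range $\alpha>1$

Near $r=1$, the definition of $\mathcal V$ gives $V(r)\le C(1-r)^{-2}$, so $V(r)\log^2r$ is bounded there. Near $r=0$, (2) gives

$$
rV(r)\log^2r\le r^{-1}\big(\log\tfrac1r\big)^{-\alpha},
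$$

which is integrable when $\alpha>1$. Thus $I_V<\infty$, and Theorem 1 applies. ∎

### (b) A counterexample for $0<\alpha\le1$

Let $\ell=4+2\log\frac1r=4+t$, and define

$$
V_*(r)=\frac{4}{r^2\,\ell^3\log\ell},\qquad\text{so that}\qquad q(t)=\frac1{\ell^3\log\ell}.
$$

We have

$$
\frac{d}{dt}\log V_*=1-\frac3\ell-\frac1{\ell\log\ell}>0 .
$$

So $V_*$ is decreasing in $r$, and $V_*\in\mathcal V$. Also $r^2(\log\frac1r)^3V_*(r)\le1/(2\log\ell)\to0$, so (2) holds for every $\alpha\le1$.

Every $w\in\mathcal H$ satisfies $w(t)^2\le t\int_0^\infty w'^2$. Moreover $\int_0^\infty tq\,dt\le\int_4^\infty\ell^{-2}d\ell=\frac14$. Together with (3), this gives $\int_BV_*u^2dx\le\frac14\|\nabla u\|_2^2$ for all $u\in H_0^1(B)$. Hence $Q_{V_*}(u)\ge\frac34\|\nabla u\|_2^2$, and $Q_{V_*}$ is weakly coercive.

However, $t^2q(t)\sim1/(t\log t)$ as $t\to\infty$, so $I_{V_*}=\infty$. By Theorem 1, $S_{V_*}=\infty$. ∎

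**Remark.** The potential displayed in the abstract of [11] equals $\frac14r^{-2}(\log\frac1r)^{-5/2}$ near the origin. It also has $I_V=\infty$, and hence $S_V=\infty$.

The faulty step in [11] is the inequality $r\le s(r)/s(1)$, where $s'/s=1/(r\varphi^2)$ and $0<\varphi\le\varphi(0)=1$. These relations give the reverse inequality. A repair would need $r\le Cs(r)$, that is, convergence of $\int_0^{1/2}(\varphi^{-2}-1)\,dr/r$. This does not follow from $\varphi(0)=1$.

### (c) Exponents below $4\pi$

Weak coercivity is necessary, by the same argument as in Section 3.

Conversely, assume (1), and (2) with some $\alpha>0$. Then $\eta(T):=\int_T^\infty tq\,dt\to0$ as $T\to\infty$. Step 1 applies equally to $e^{\beta u^2}$, so let $w\in\mathcal H$ be nondecreasing and concave with $E(w)\le1$.

Inequalities (6)–(8) did not use $I_V<\infty$, and they hold for every $T\ge t_0$. In particular $m^2\le1/c$. Write $D(T)=\int_T^\infty w'^2dt$. By (8),

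$$
D(T)\le1+\int_T^\infty qw^2dt .
$$

By the Cauchy–Schwarz inequality and (7), for $t\ge T$,

$$
w(t)^2\le t\Big(\frac{w(T)^2}{T}+D(T)\Big)\le t\Big(\frac Tc+D(T)\Big).
$$

Fix $T_1\ge t_0$ with $\eta(T_1)\le\frac12$. The last two inequalities give $D(T_1)\le2+T_1/c$. Hence $w(t)^2\le Kt$ for $t\ge T_1$, where $K=2+2T_1/c$.

Write $4\pi/\beta=1+2\varepsilon$. Fix $T\ge T_1$ with $K\eta(T)\le\varepsilon$, and let $L=KT/\varepsilon$. Then

$$
\frac{w(T)^2}{L}+D(T)\le1+2\varepsilon .
$$

Lemma 3, applied to $w/\sqrt{1+2\varepsilon}$, gives $\int_Be^{\beta u^2}dx\le\pi Me^L$. ∎

## 5. The $L^p$ remainder on arbitrary bounded domains

The same idea handles the other remainder term of [11]. Below, $f^*$ denotes the nonincreasing rearrangement of $f\ge0$ on $(0,|\Omega|)$ with respect to Lebesgue measure.

**Theorem 4.** *Let $\Omega\subset\mathbb R^2$ be a bounded domain and $0<p<\infty$. Let $\rho\ge0$ be measurable on $\Omega$, with*

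$$
\int_0^{|\Omega|}\rho^*(s)\log^p\frac{|\Omega|}{s}\,ds<\infty .
$$

*Put $\psi(u)=(\int_\Omega\rho|u|^pdx)^{2/p}$, and suppose that $\psi(u)\le\theta^2\|\nabla u\|_2^2$ on $H_0^1(\Omega)$ for some $\theta\in(0,1)$. Then*

$$
\sup\Big\{\int_\Omega e^{4\pi u^2}dx:\ u\in H_0^1(\Omega),\ \|\nabla u\|_2^2-\psi(u)\le1\Big\}<\infty .
$$

*Proof.* Let $u$ be admissible. We may assume $u\ge0$. Put $w(t)=\sqrt{4\pi}\,u^*(|\Omega|e^{-t})$. By the Euclidean Pólya–Szegő inequality $w\in\mathcal H$, and by equimeasurability

$$
\int_\Omega e^{4\pi u^2}dx=|\Omega|\int_0^\infty e^{w^2-t}dt .
$$

For $T\ge1$, let $u_1=\min\{u,w(T)/\sqrt{4\pi}\}$ and $u_2=u-u_1$. Since $\psi^{\min\{p,1\}/2}$ is subadditive, there is $C=C(p,\theta)$ such that

$$
\psi(u)\le\theta^{-1}\psi(u_1)+C\psi(u_2)\le\theta\|\nabla u_1\|_2^2+C\psi(u_2).
$$

Applying the Pólya–Szegő inequality to $u_1$ and $u_2$ separately, we obtain

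$$
1\ge(1-\theta)\int_0^Tw'^2dt+\int_T^\infty w'^2dt-C\psi(u_2).\tag{9}
$$

Replacing $w$ by the function $\tilde w$ of (5) preserves $\int_0^\infty w'^2$ and does not decrease $\int_0^Tw'^2$. So (9) also holds with $\tilde w$ in place of $w$.

Put $m=\tilde w(1)$. Then $m^2\le\int_0^T\tilde w'^2dt$, and $w(t)\le\tilde w(t)\le mt$ for $t\ge1$. Since $u_2^*\le u^*$ and $u_2^*(s)=0$ for $s\ge|\Omega|e^{-T}$, the Hardy–Littlewood inequality gives

$$
\psi(u_2)\le m^2\Big(\int_0^{|\Omega|e^{-T}}\rho^*(s)\log^p\frac{|\Omega|}s\,ds\Big)^{2/p}.
$$

Fix $T$, independently of $u$, so large that $C\psi(u_2)\le\frac{1-\theta}2m^2$. Using $\int_0^T\tilde w'^2dt\ge\tilde w(T)^2/T$, we find

$$
1\ge\frac{1-\theta}{2T}\,\tilde w(T)^2+\int_T^\infty\tilde w'^2dt .
$$

Since $0\le w\le\tilde w$, Lemma 3 completes the proof. ∎

A constant $\rho$ gives the remainder $\lambda\|u\|_p^2$ for every

$$
0\le\lambda<\lambda_p(\Omega):=\inf_{0\ne u\in H_0^1(\Omega)}\frac{\|\nabla u\|_2^2}{\|u\|_p^2}.
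$$

This contains the $L^p$ theorem of [11, §3], which assumes $p>2$ and $\lambda<\lambda_p(\Omega^\star)$. Here $\Omega^\star$ is the disc with the same area as $\Omega$, so that $\lambda_p(\Omega^\star)\le\lambda_p(\Omega)$. Since $1+\psi\le(1-\psi)^{-1}$ for $0\le\psi<1$, it also contains the finiteness statements proved by blow-up analysis in [2] and [5].

## Appendix: proof of Moser's lemma

This is the level-set argument of Garsia and Adams [1]. It gives (4) with $M=22$.

Let $z\in\mathcal H$ with $\int_0^\infty z'^2\le1$. Then $h(t)=t-z(t)^2\ge0$. Fix $\lambda>0$, and suppose that $h\le\lambda$ at two points $s$ and $s+d$, where $s\ge2\lambda$ and $d>0$.

From $s-\lambda\le z(s)^2\le s\int_0^sz'^2$ we get $\int_s^\infty z'^2\le\lambda/s$. Hence

$$
s+d-\lambda\le z(s+d)^2\le\Big(\sqrt s+\sqrt{d\lambda/s}\Big)^2\le s+2\sqrt{\lambda d}+\frac d2\le s+4\lambda+\frac{3d}4 .
$$

Thus $d\le20\lambda$, and so $|\{h\le\lambda\}|\le22\lambda$. Finally,

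$$
\int_0^\infty e^{-h}dt=\int_0^\infty|\{h\le\lambda\}|\,e^{-\lambda}d\lambda\le22 .\qquad∎
$$

## References

1. D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988), 385–398.
2. Adimurthi and O. Druet, *Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality*, Comm. Partial Differential Equations 29 (2004), 295–322.
3. A. Baernstein II, *A unified approach to symmetrization*, in: Partial Differential Equations of Elliptic Type (Cortona, 1992), Cambridge Univ. Press, 1994, 47–91.
4. G. Lu and Q. Yang, *A sharp Trudinger–Moser inequality on any bounded and convex planar domain*, arXiv:1512.07163.
5. G. Lu and Y. Yang, *Sharp constant and extremal function for the improved Moser–Trudinger inequality involving $L^p$ norm in two dimension*, Discrete Contin. Dyn. Syst. 25 (2009), 963–979.
6. Q. Luo and Y. Fang, *A remark on Hardy–Trudinger–Moser inequality*, J. Partial Differ. Equ. 31 (2018), 353–373.
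7. A. Alvino, P.-L. Lions and G. Trombetti, *On optimization problems with prescribed rearrangements*, Nonlinear Anal. 13 (1989), 185–220.
8. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.
9. V. H. Nguyen, *The sharp Hardy–Moser–Trudinger inequality in dimension $n$*, arXiv:1909.12587. His planar proof is described in §1 there.
10. B. Ruf, *A sharp Trudinger–Moser type inequality for unbounded domains in $\mathbb R^2$*, J. Funct. Anal. 219 (2005), 340–367.
11. C. Tintarev, *Trudinger–Moser inequality with remainder terms*, arXiv:1204.5332; J. Funct. Anal. 266 (2014), 55–66.
12. G. Wang and D. Ye, *A Hardy–Moser–Trudinger inequality*, Adv. Math. 230 (2012), 294–320; arXiv:1012.5591.
13. Y. Yang, *Energy estimate related to a Hardy–Trudinger–Moser inequality*, J. Partial Differ. Equ. 32 (2019), 342–351.
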